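\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ddt}{\frac{d}{dt}}

\title{Almost every closed Friedmann universe \\ with a massive scalar field is singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed Friedmann universe filled with a massive scalar field begins in a big bang and ends in a big crunch, for an open and dense set of initial data of full Lebesgue measure. We also classify all the universes which bounce forever. They correspond one-to-one to the bi-infinite sequences of positive integers, and the periodic ones are all hyperbolic. This confirms Page's 1984 prediction that these universes form a discrete set of measure zero, and justifies the symbolic coding proposed by Cornish and Shellard. The main step is to show that one explicit cone field is invariant along every solution which escapes collapse. The argument involves no small parameter and no numerical computation.
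\end{abstract}

\tableofcontents

\section{Introduction}

The singularity theorem of Hawking and Penrose \cite{HP} predicts that a generic closed universe is singular, provided its matter obeys the strong energy condition. A massive scalar field, the simplest model of inflation, does not obey it. A closed universe filled with such a field can stop contracting and expand again, and some solutions do so forever. These are believed to be exceptional. However, the equations are Hamiltonian, and in a Hamiltonian system a single stable periodic orbit is typically surrounded by a set of trapped orbits of positive measure. To justify the belief one must therefore control every trapped orbit.

In this paper we obtain that control for the closed Friedmann model. In suitable units the scale factor $a(t)>0$ and the field $\phi(t)$ satisfy
\begin{equation}\label{eq:EKG}
\ddot\phi+3\frac{\dot a}{a}\dot\phi+\phi=0,\qquad
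\frac{\ddot a}{a}=\phi^2-2\dot\phi^2,\qquad
\frac{\dot a^2+1}{a^2}=\phi^2+\dot\phi^2 .
\end{equation}
The initial data $(\phi,\dot\phi,\dot a/a)$ range over an open set $U\subset\mathbb R^3$. Our first result is a singularity theorem for almost all data.

\begin{theorem}[Generic singularity]\label{thm:null}
The set $\cF\subset U$ of data whose solutions exist for all $t\ge 0$ is closed in $U$ and has Lebesgue measure zero. For an open and dense set of data of full measure, the maximal interval of existence is bounded, and at both of its ends $a\to0$ and the energy density tends to infinity.
\end{theorem}

Call a solution \emph{perpetually bouncing} if $a$ tends to zero at neither end of its maximal interval. An \emph{arch} is the part of a solution between two consecutive zeros of $\phi$.

\begin{theorem}[Classification of the perpetually bouncing universes]\label{thm:coding}
\mbox{}
\begin{enumerate}
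\item[(a)] A perpetually bouncing solution is causally geodesically complete and consists of a bi-infinite string of arches. Each arch is either \emph{small}, with $\phi^2+\dot\phi^2<3/10$ throughout, or \emph{large}, with $\max|\phi|>1$. A large arch contains a local minimum of $a$ with $a<1$. Large arches occur infinitely often in both directions of time.
\item[(b)] Mark one large arch with the index $0$, and let $n_j-1$ be the number of small arches between the large arches with indices $j$ and $j+1$. Every sequence $(n_j)_{j\in\mathbb Z}$ of positive integers arises from exactly one marked solution, up to time translation and $\phi\mapsto-\phi$.
\item[(c)] Let $\Lambda_0$ be the planar set of values $(|\dot\phi|,\dot a/a)$ taken at the beginning of the marked arch. The coding in (b) is a homeomorphism from $\Lambda_0$ onto $\{1,2,\dots\}^{\mathbb Z}$. The set $\Lambda_0$ has zero area and positive Hausdorff dimension.
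\item[(d)] Every periodic solution of \eqref{eq:EKG} is hyperbolic.
\end{enumerate}
\end{theorem}

Shifts on arbitrarily many symbols are familiar near homoclinic orbits with unbounded winding, as in the theorems of Moser \cite{Moser} and Devaney \cite{Devaney}. Such theorems describe the orbits which remain near the homoclinic loop. Two features of the present argument allow it to account for all orbits.
\begin{itemize}
\item \textbf{A gap between the two kinds of arches.} The field of a solution which avoids collapse obeys an explicit speed limit. This limit excludes a whole range of intermediate amplitudes. The same cone field is invariant on both sides of the gap, with opposite orientations.
\item \textbf{Measure zero without compactness.} The cycles of a bouncing universe can be arbitrarily long and its bounces arbitrarily dense, so the theory of compact hyperbolic sets \cite{BR} does not apply. We show that a cycle of $n$ arches expands by at least a constant times $n^{1.1}$. Any exponent greater than $1$ suffices to make $\log n$ integrable, and this permits a density point argument.
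\end{itemize}

\subsection{The equations of motion}

The space-time metric is $-dt^2+a(t)^2g_{S^3}$, and the field is minimally coupled, with mass $m>0$. The cosmological constant is zero. Measuring $t$ and $a$ in units of $1/m$, and $\phi$ in units of $\sqrt{3/(4\pi G)}$, gives \eqref{eq:EKG}. As in \cite{BGZK}, put $(x,y,z)=(\phi,\dot\phi,\dot a/a)$. Then
\begin{equation}\label{eq:ode}
\dot x=y,\qquad \dot y=-x-3yz,\qquad \dot z=x^2-2y^2-z^2 .
\end{equation}
We write
\[
r=\sqrt{x^2+y^2},\qquad \kappa=r^2-z^2=a^{-2},\qquad b=x^2-2y^2 .
\]
The energy density is a multiple of $r^2$. The phase space is $U=\{|z|<r\}$. Its boundary is invariant, and carries the spatially flat solutions. We will often use the identities
\begin{equation}\label{eq:ids}
\dot a=az,\qquad \ddot a=ab,\qquad \dot z=\kappa-3y^2,\qquad
\ddt r^2=-6y^2z,\qquad \ddt(a^3y)=-a^3x .
\end{equation}

The vector field has divergence $-5z$, so it preserves the volume $a^5\,dx\,dy\,dz$. Maps between transversal surfaces along the flow therefore preserve the flux of this volume, which is the canonical measure on solutions considered in \cite{GHS}. The system has the symmetry $(x,y)\mapsto(-x,-y)$ and the time reversal $(t,y,z)\mapsto(-t,-y,-z)$. A \emph{zero} is a time at which $x=0$, and a \emph{turning point} is a time at which $y=0$. At a turning point $\dot y=-x\ne0$. Hence each arch contains exactly one turning point, its \emph{top}, which divides it into an ascending and a descending half. The value $h$ of $|x|$ at the top is the \emph{height}. When we study a single arch we take $x\ge0$ on it.

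This model has been studied for half a century, and we mention only the work closest to ours. Bounces were found by Parker and Fulling \cite{PF} and by Starobinsky \cite{St}, and the likelihood of a single bounce was estimated in \cite{St,BM}. Hawking \cite{Ha} described an infinite family of periodic solutions. Page \cite{Page} argued heuristically that the perpetually bouncing solutions form an uncountable but discrete set, of zero measure and positive dimension; see also the formulation in \cite{CL}. We read ``discrete'' as totally disconnected. Schmidt \cite{Sch} obtained the lower bound $1$ for the dimension of the set of solutions which exist for all positive times, by studying neighborhoods of the periodic ones. His argument gives no upper bound.

The fractal structure was explored numerically in \cite{KKT,CS}. Cornish and Shellard \cite{CS} coded solutions by their bounces and zeros. The entropy computations of \cite{CS,KKST} take for granted that each allowed sequence corresponds to exactly one solution. We know of no earlier proof of this, of the vanishing of the measure, or of the absence of stable periodic solutions. These properties depend on the details of the equations. Islands of regular motion are observed numerically for shallower potentials, and even for the quadratic potential when the Friedmann constraint is dropped \cite{TT}.

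\subsection{Plan of the proofs of Theorems \ref{thm:null} and \ref{thm:coding}}

We study the map $P$ which takes one zero of the field to the next. Identify the two points $(0,\pm Y,z)$, where $Y>0$, and set
\[
\Sigma=\{(Y,z):|z|<Y\},\qquad d\mu=a^5Y\,dY\,dz .
\]
Then $P$ is an analytic map, defined on an open subset of $\Sigma$, which preserves $\mu$. We show that $P$ behaves like a horseshoe with two branches, one for the small arches and one for the large ones. The invariant cone is $dY\,dz\le0$.

Section \ref{sec:apriori} establishes the speed limit and the gap. Section \ref{sec:cones} proves that the cone is invariant. Section \ref{sec:return} turns this into information about curves in $\Sigma$, and estimates the duration and the expansion of a cycle. The two theorems are proved in Section \ref{sec:results}, and Section \ref{sec:conclusions} lists some remaining questions. Two elementary inequalities and the derivation of the variational equations are placed in the appendices. The letters $c$ and $C$ denote positive absolute constants which may change from line to line.

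\section{A priori bounds}\label{sec:apriori}

\subsection{The three possible futures}

\begin{lemma}\label{lem:basic}
Along any solution in $\overline U\setminus\{0\}$,
\begin{equation}\label{eq:logr}
\Big|\ddt\log r\Big|\le 3|\dot x| .
\end{equation}
If $x$ is eventually monotone, then $|x|\to\infty$. Every turning point is followed by a zero.
\end{lemma}

\begin{proof}
The bound follows from \eqref{eq:ids}, since $|y|,|z|\le r$. Suppose $x$ is eventually monotone and bounded. Then $r$ is bounded above and away from zero. The solution is global, and its $\omega$-limit set is a nonempty invariant set which avoids the origin and on which $x$ is constant. On such a set $y=0$ and $x=-\dot y=0$, a contradiction. Finally, after a turning point with $x>0$, the function $x$ decreases for as long as it is positive, so it must reach zero.
\end{proof}

\begin{lemma}\label{lem:three}
In forward time a solution in $U$ does exactly one of the following.
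\begin{enumerate}
\item[(i)] It \emph{crunches}: its lifetime is finite, it has finitely many zeros, $a\to0$ and $r\to\infty$.
\item[(ii)] It \emph{runs away}: it is global, it has finitely many zeros, $a\to0$ and $|x|\to\infty$.
\item[(iii)] It \emph{oscillates}: it is global and has infinitely many zeros.
\end{enumerate}
Case (i) occurs exactly when the solution enters the forward invariant open set
$\cC=\{b<-\tfrac12,\ \dot b<0\}$. The data leading to case (ii) form a null set.
\end{lemma}

\begin{proof}
With $u=x+2yz$ one computes
\[
\dot b=6yu,\qquad \ddt(a^2u)=a^2y\,(1+2b-4z^2).
\]
In $\cC$ the numbers $y$ and $u$ have opposite signs, $y^2>1/4$, and $a^2|u|$ increases. So $\cC$ is forward invariant. The inequality $\ddot a<-a/2$ cannot hold for a positive function during a time longer than $\sqrt2\pi$. Thus a solution which enters $\cC$ has a finite lifetime, and $r\to\infty$. The concave function $a$ has a finite limit. If the limit were positive, the linear equation $\ddt(a^3\dot x)=-a^3x$ would keep $r$ bounded. Hence $a\to0$.

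If a solution never enters $\cC$, then $b$ is bounded below, so $|\dot x|\le|x|+\mathrm{const}$. By \eqref{eq:logr} the solution is global. It cannot satisfy $b<-1/2$ forever, and so $b\ge-1/2$ from some time on. If it has finitely many zeros, then by Lemma \ref{lem:basic} we may assume that eventually $y>0$, and that $x\to+\infty$.

For positive integers $N$ and $K$, consider the points of the plane $x=N$ at which $a^3y\le K$, and whose forward orbits satisfy $y>0$ and $b\ge-1/2$. Along these orbits
\[
\frac{d}{dx}\log(a^3y)=-\frac{x}{y^2}\le-\frac{4x}{1+2x^2},
\]
so $a^3y=O(x^{-2})$, uniformly for fixed $N$ and $K$. Also $y\ge1/4$. Indeed, $y<1/4$ and $x\ge1$ give $y\,dy/dx\le-x+3y(x+y)\le-1/16$, which would force a turning point. These orbits therefore cross the plane $x=\xi$ in a region where $a^3=O(\xi^{-2})$ and $|z|\le2\xi$. The flux through that plane is $a^5y\,dy\,dz=\frac13\,d(a^3)\,dz$. Hence the flux of our set is $O(1/\xi)$ for every $\xi>N$, and it vanishes. Taking the union over $N$ and $K$ finishes the proof.
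\end{proof}

In particular $\cF$ is closed in $U$.

\subsection{A speed limit}

Set
\[
q(x)=\frac{3+2x^2+2x^4}{16},\qquad Y_*=\sqrt{q(0)}=\frac{\sqrt3}{4}.
\]
An arch is \emph{admissible} if $|y|\le Y_*$ at both of its ends.

\begin{lemma}\label{lem:speed}
Along any solution, $y^2-q(x)$ has no positive local maximum. Consequently:
\begin{enumerate}
\item[(a)] If $|y|>Y_*$ at a zero which is preceded by a turning point, then the solution has no later turning point, and it crunches.
\item[(b)] On an admissible arch, $y^2\le q(x)$ and $b\ge-1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $\delta=y^2-q$ is positive we may use $x$ as the independent variable. Put $p=yz$ and $X=x^2$. Then
\[
(y^2)'=-2x-6p,\qquad p'=X-2y^2-\frac{p(x+4p)}{y^2}.
\]
At a critical point of $\delta$ we have $p=-x(9+2X)/24$, and so $x+4p=-x(3+2X)/6$. Therefore
\[
\delta''=12\delta-\tfrac32X(4-X)+\frac{X(9+2X)(3+2X)}{24y^2}.
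\]
Multiplying by $y^2=q+\delta$ gives
\[
y^2\delta''=12\delta^2+\tfrac34(3-6X+4X^2)\,\delta+\tfrac1{96}X^2(51-38X+18X^2).
\]
Both quadratics in $X$ have negative discriminant. Hence $\delta''>0$ when $\delta>0$.

In (a), $\delta$ is negative at the turning point and positive at the zero, so it remains positive afterwards. Then $|\dot x|>\sqrt{q(x)}$, which forces a finite lifetime. In (b), $\delta\le0$ at both ends, hence throughout. Also $b\ge-3/8$ at both ends, so the arch does not meet $\cC$, and $b$ cannot fall below $-1/2$.
\end{proof}

If a solution oscillates, then (a) gives $a\ge1/r\ge1/Y_*$ at all its late zeros. So the perpetually bouncing solutions are exactly those which oscillate in both directions of time, and all their arches are admissible.

\subsection{The gap}

On the descending half of an arch write $Y=-y\ge0$, so that $\dot x=-Y$ and $\dot Y=x-3zY$. For any smooth function $\lambda(x)$, the quantity $w=z-\lambda(x)Y$ satisfies
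\begin{equation}\label{eq:barrier}
\dot w=(\lambda Y-w)\,w+S_\lambda,\qquad S_\lambda=x(x-\lambda)+Y^2(\lambda'+2\lambda^2-2).
\end{equation}
Thus $w\le0$ persists while $S_\lambda\le0$, and $w\ge0$ persists while $S_\lambda\ge0$.

\begin{prop}[No intermediate arches]\label{prop:gap}
On an admissible arch of height $h\le1$ we have $r^2<3/10$ throughout.
\end{prop}

\begin{proof}
Consider a point of the descending half at which $z\le0$, and let $r_0$ be the value of $r$ there. Suppose that $0\le\lambda\le\theta x$ and $S_\lambda\le0$ on the rest of the arch. Then $z\le\theta xY$ there, so $\ddt Y^2\ge2xY(1-3\theta Y^2)$. It follows that $(1-3\theta Y^2)e^{-3\theta x^2}$ is nonincreasing. Comparing its initial and final values gives
\begin{equation}\label{eq:gap}
1-\frac{9\theta}{16}\le e^{-3\theta r_0^2}.
\end{equation}

First take $\lambda=3x/(2+x^3)$ and $\theta=3/2$. Since $x\le1$ and $Y^2\le q(x)$, Lemma \ref{lem:A1} shows that $S_\lambda\le0$. Then \eqref{eq:gap} gives $e^{9r_0^2/2}\le32/5<e^2$, so $r_0^2<1/2$. Now take $\lambda=x$ and $\theta=1$. We have $S_\lambda=Y^2(2x^2-1)\le0$ on the rest of the arch, and \eqref{eq:gap} gives $e^{3r_0^2}\le16/7<e^{9/10}$. Thus $r_0^2<3/10$.

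By time reversal the same bound holds at each point of the ascending half where $z\ge0$. In particular it holds at the top and wherever $z=0$. By \eqref{eq:ids} these points include all critical points of $r$. At the two ends $r^2\le3/16$.
\end{proof}

From now on \emph{small} means admissible with $h\le1$, and \emph{large} means admissible with $h>1$. On a large arch $r$ attains its maximum at an interior point. By \eqref{eq:ids}, $z$ changes sign there from negative to positive. Thus every large arch contains a local minimum of $a$ at which
\begin{equation}\label{eq:bounce}
z=0,\qquad b\ge0,\qquad r=1/a>1 .
\end{equation}

In the region $r^2<3/10$, the function $V=z+\frac32xy$ satisfies $|V|\le\frac32r$ and
\begin{equation}\label{eq:V}
\dot V=-\tfrac12r^2-z^2-\tfrac92xyz\le-\tfrac12r^2+\tfrac{81}{64}r^4\le-\tfrac1{10}r^2 .
\end{equation}

\begin{lemma}\label{lem:infinite}
An oscillating solution has infinitely many large arches in forward time.
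\end{lemma}

\begin{proof}
All late arches are admissible. If they are all small, then \eqref{eq:V} gives $\int^\infty r^2\,dt<\infty$. So $r\to0$, and $V$ decreases to $0$. For large $t$ we then have $aV>0$ and
\[
\ddt(aV)=-a\big(\tfrac12r^2+3xyz\big)\le-\tfrac14ar^2 .
\]
Hence $ar^2=az^2+1/a$ is integrable. Since $ar^2\ge2|z|$, the function $a$ is bounded. But then $1/a$ is not integrable, a contradiction.
\end{proof}

\section{The invariant cone field}\label{sec:cones}

Let $(\xi_1,\xi_2,\xi_3)$ solve the linearization of \eqref{eq:ode} along a solution in $U$. Define
\[
\Psi=a^3(y\xi_2-\dot y\xi_1),\qquad f=a^2(\dot z\xi_1-y\xi_3),\qquad \Pi=f/y .
\]
These quantities do not change when a multiple of the vector field is added to $\xi$. They are homogeneous versions of the gauge invariant variables of cosmological perturbation theory \cite{Ba,GM}. Away from turning points they satisfy
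\begin{equation}\label{eq:var}
\dot\Psi=3ay^2\,\Pi,\qquad \dot\Pi=\Big(\frac1a+\frac1{a^3y^2}\Big)\Psi ,
\end{equation}
as we check in Appendix \ref{app:var}. The functions $\Psi$ and $f$ are analytic in $t$, and
\begin{equation}\label{eq:top}
\Psi=a^3xf\qquad\text{at a turning point.}
\end{equation}

On a tangent vector to $\Sigma$ we have $(\Psi,\Pi)=(a^3Y\,dY,\,-a^2\,dz)$. We use these as coordinates on each tangent plane, and set
\[
Q=\Psi\Pi=-a^5Y\,dY\,dz .
\]
The \emph{transfer matrix} of an arch is the matrix of $DP$ in these coordinates. It has determinant $1$, because $P$ preserves the flux form.

\begin{theorem}[Cone invariance]\label{thm:cone}
All four entries of the transfer matrix of a small arch are positive. All four entries of the transfer matrix of a large arch are negative. Along a small arch of height $h$, if $Q>0$ initially, then $\log\sqrt Q$ increases by at least
\begin{equation}\label{eq:gain}
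2h\sqrt{3\big(1-\tfrac{16}9\max r\big)} .
\end{equation}
\end{theorem}

The coefficients in \eqref{eq:var} are positive, so the only difficulty is the pole of $\Pi$ at the top. We treat it differently in the two cases.

\subsection{Small arches}

We construct an increasing quadratic form, a method which goes back to Lewowicz \cite{Le} and Wojtkowski \cite{Wo}. Let
\[
g=\frac{x}{a^3r^2y},\qquad \widetilde\Pi=\Pi-g\Psi,\qquad \widetilde Q=\Psi\widetilde\Pi .
\]
By \eqref{eq:top}, $\widetilde\Pi$ is analytic across the top. At the two ends of the arch $\widetilde Q=Q$. From \eqref{eq:ids} we find $\dot g=1/(a^3y^2)+6xyz/(a^3r^4)$, and then \eqref{eq:var} gives
\[
\ddt\widetilde Q=3ay^2\,\widetilde\Pi^2+\frac{1-E}{a}\,\Psi^2,\qquad
E=\frac{\kappa\,(6xyz+3\kappa x^2)}{r^4}.
\]
Put $k=\kappa/r^2\in(0,1]$, so that $|z|=r\sqrt{1-k}$. Put $\vartheta=16r/9$, which is less than $0.98$ on a small arch. Since $3k^2(4-3k)\le256/81$,
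\[
E\le\frac{6k\sqrt{1-k}\,|xy|}{r}+3k^2x^2
\le\vartheta\,\frac{y^2}{r^2}+\frac{3k^2(4-3k)}{\vartheta}\,x^2\le\vartheta .
\]

Start with $(\Psi,\Pi)=(1,0)$ or $(0,1)$. Then $\Psi>0$ just after the start, and $\widetilde Q>0$ on the whole remainder of the arch. So $\Psi$ does not vanish again, and both $\Psi$ and $\Pi$ are positive at the end. Moreover
\[
\ddt\widetilde Q\ge2\sqrt{3(1-\vartheta)}\,|y|\,\widetilde Q .
\]
As $\int|y|\,dt=2h$, this proves \eqref{eq:gain}. \qed

\subsection{Large arches}

Start again with $(\Psi,\Pi)=(1,0)$ or $(0,1)$. By \eqref{eq:var}, $\Psi$ increases on the ascending half, so it is positive at the top. It suffices to show that $\Psi$ vanishes in the interior of the descending half. At its first zero $\Pi<0$, and then \eqref{eq:var} keeps both $\Psi$ and $\Pi$ negative up to the end.

Suppose instead that $\Psi>0$ in the interior of the arch. We use a Picone type comparison with the test function $x^{5/2}$. Let
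\[
W=\frac{x^5\,\Pi}{\Psi}-\frac{x^4}{a^3y}+\frac{4x^3z+3x^2y}{2a}.
\]
By \eqref{eq:top} the poles at the top cancel. Also $W\to0$ at both ends, where $\Psi$ has at most a simple zero. Completing a square in $\Pi/\Psi$ in the first line below, we have
\begin{align*}
\ddt\frac{x^5\,\Pi}{\Psi}&\le\frac{x^5}{a}+\frac{x^5}{a^3y^2}+\frac{25x^3}{12a},\\
\ddt\frac{x^4}{a^3y}&=\frac{4\kappa x^3}{a}+\frac{x^5}{a^3y^2},\\
\ddt\frac{4x^3z+3x^2y}{2a}&=\frac{4\kappa x^3-2x^5-\frac32x^3+(3x-8x^3)y^2}{a}.
\end{align*}
Integrating $\dot W$ over the arch, with $X=x^2$, gives
\begin{equation}\label{eq:picone}
0\le\int\frac xa\Big[X\big(\tfrac7{12}-X\big)+(3-8X)y^2\Big]\,dt .
\end{equation}

We show that each half of the arch makes a negative contribution. Use $X\in[0,h^2)$ as the variable, and put $\eta=|y|^{2/3}$ and $\sigma=|a^3y|^{-1/3}$. By \eqref{eq:ids}, $d\sigma/dX=\sigma/(6\eta^3)$. The contribution equals
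\[
\frac12\int_0^{h^2}\sigma\,I\,dX,\qquad I=\frac{X(\frac7{12}-X)}{\eta}+(3-8X)\eta^2 .
\]
Clearly $I<0$ for $1\le X<h^2$. For $0\le X\le1$ we have the speed limit $\eta^3\le q(x)$, and Lemma \ref{lem:A2} gives
\[
\sigma I\le\sigma\Big[\frac43(1-2X)+\frac{2X(1-X)}{9\eta^3}\Big]
=\frac{d}{dX}\Big[\frac43\,\sigma X(1-X)\Big].
\]
So the integral over $[0,1]$ is at most zero. Since $h>1$, this contradicts \eqref{eq:picone}, and Theorem \ref{thm:cone} is proved. \qed

\medskip

If a matrix $(m_{ij})$ has determinant $1$ and entries of one sign, then it multiplies $Q$ by at least $1+2m_{12}m_{21}$ on the cone $Q\ge0$. Hence an admissible arch sends every nonzero vector of this closed cone into the open cone $Q>0$, and it increases $Q$.

\section{The return map}\label{sec:return}

\subsection{Unstable curves}

For $\omega=(Y,z)\in\Sigma$ let $h(\omega)$ be the height of the arch which starts at $(0,Y,z)$. Put $h(\omega)=\infty$ if there is no turning point in the future. By Lemma \ref{lem:basic}, $h\colon\Sigma\to(0,\infty]$ is continuous, and $P$ is defined exactly where $h<\infty$.

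\begin{lemma}\label{lem:compare}
Let $\omega_i=(Y_i,z_i)\in\Sigma$, with $Y_1\le Y_2$ and $z_1\ge z_2$. Then $h(\omega_1)\le h(\omega_2)$. During the ascent, the speeds satisfy $y_1(x)\le y_2(x)$ for $0\le x<h(\omega_1)$.
\end{lemma}

\begin{proof}
While $y>0$ we have $dy/dx=-x/y-3z$ and $dz/dx=(x^2-2y^2-z^2)/y$. The first expression is strictly decreasing in $z$. The second is strictly decreasing in $y$, since its derivative is $-(y^2+\kappa)/y^2$. So for two distinct solutions, whenever one of $y_2-y_1$ and $z_1-z_2$ vanishes and the other is positive, the vanishing one is increasing. They cannot vanish together. The ordering therefore persists, and $y_2$ cannot reach zero first.
\end{proof}

An \emph{unstable curve} is a $C^1$ curve $\gamma$ in $\Sigma$ whose tangent never vanishes and satisfies $Q\ge0$. Its \emph{length} is $L(\gamma)=\int_\gamma\sqrt Q$. The functions $Y$, $z$ and $h$ are monotone along it. In particular,
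\begin{equation}\label{eq:length}
L(\gamma)\le2A^{5/2}\qquad\text{if $Y\le1$ and $a\le A$ on $\gamma$.}
\end{equation}

\begin{lemma}\label{lem:cyl}
Prescribe the types, small or large, of the first $N$ arches. The points of an unstable curve which realize these types form an interval, possibly empty or a point. The map $P^N$ takes this interval to an unstable curve, and does not decrease its length.
\end{lemma}

\begin{proof}
By induction we may take $N=1$. On the curve, each of the sets $\{Y\le Y_*,\ h\le1\}$ and $\{Y\le Y_*,\ 1<h<\infty\}$ is an interval. Within either interval the arch is admissible exactly when $Y\circ P\le Y_*$. At all such points the derivative of $Y\circ P$ along the curve has one and the same strict sign, by Theorem \ref{thm:cone}. So these points form an interval. The remaining assertions follow from the same theorem.
\end{proof}

\subsection{The size of a large arch}

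\begin{lemma}\label{lem:inflate}
Consider an arch, admissible or not, with $h\ge3$ and with $z\ge0$ at the top. At the point of its descending half where $x=2$ we have
\[
a\ge e^{h^2/4-1}/h,\qquad y^2\le2/3,\qquad z\ge1 .
\]
At the end of the arch, $2a|y|\ge e^{h^2/4-5}/h$.
\end{lemma}

\begin{proof}
For $\lambda=x/2$ and $x\ge2$ we have $S_\lambda\ge0$ in \eqref{eq:barrier}. So $z\ge xY/2$ until $x=2$. This gives $\dot Y\le x(1-\frac32Y^2)$ and $\ddt(\log a+x^2/4)\ge0$. At the top $Y=0$ and $a\ge1/h$, and the first two bounds follow. In particular $a\ge1$ at $x=2$, so $z^2=r^2-\kappa\ge3$ there. Finally,
\[
\ddt\big[ae^{-2x}(z+Y)\big]=ae^{-2x}x(1+x)\ge0,
\]
and $z\le Y$ at the end.
\end{proof}

For $A\ge2$ let $K_A\subset\Sigma$ be the set of initial points of the admissible arches which have $a\le A$ at both ends.

\begin{lemma}\label{lem:large}
On a large arch $r\ge e^{-3}$. If it starts in $K_A$, then $h^2+\int(1+r)\,dt\le C\log A$. The set $K_A$ is compact. There is a constant $c_A>0$ such that each arch starting in $K_A$ multiplies $\sqrt Q$ by at least $1+c_A$ on the cone $Q\ge0$.
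\end{lemma}

\begin{proof}
The bound $r\ge e^{-3}$ follows from \eqref{eq:logr}, since $r\ge1$ where $x\ge1$. Lemma \ref{lem:inflate}, applied to the arch or to its time reversal, gives $h^2\le C\log A$. Since $b\ge-1/2$, we have $r\le2h$. Hence
\[
\int r\,dt\le\int(|y|+x)\,dt=2h-\int(\dot y+3yz)\,dt\le2h+1+12h^2 ,
\]
and the duration is at most $e^3$ times this. The set $K_A$ lies in the compact subset $\{Y\le Y_*,\ a\le A\}$ of $\Sigma$, and $h$ is bounded on it. So it is closed, by the continuity of $h$ and $P$. The last assertion now follows from Theorem \ref{thm:cone}.
\end{proof}

\subsection{Runs of small arches}

A \emph{run of length $n$} consists of $n$ consecutive zeros $t_1<\dots<t_n$ such that the arch ending at $t_1$ and the arch starting at $t_n$ are large, and the $n-1$ arches between them are small.

\begin{prop}\label{prop:run}
For a run of length $n$:
\begin{enumerate}
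\item[(a)] $t_n-t_1\le6\pi n$, $\ \int_{t_1}^{t_n}r\,dt\le C(1+\log n)$, and $a\le60n$ on $[t_1,t_n]$.
\item[(b)] From $t_1$ to $t_n$, the value of $\sqrt Q$ on the cone $Q\ge0$ is multiplied by at least $c\,n^{1.1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $J\supset[t_1,t_n]$ be the maximal interval on which $r^2<3/10$. It lies between the tops of the two large arches, so $(x,y)$ turns through an angle of at most $n\pi$ on $J$. The angular speed is $1+3xyz/r^2\ge1-\frac32r>\frac16$. Hence $|J|\le6\pi n$. Since $|\ddt(1/r)|\le3$, we get $1/r\le2+18\pi n\le60n$ on $J$. By \eqref{eq:ids} and analyticity, $z>0$ just after the left end of $J$, and $z<0$ just before the right end. So $a$ attains its maximum over $J$ at a point where $z=0$, and there $a=1/r\le60n$.

By \eqref{eq:V}, $\dot V\le-V^2/23$ on $J$. Hence $|V(t)|\le23/d(t)$, where $d(t)$ is the distance from $t$ to the nearer end of $J$. Using \eqref{eq:V} again, we obtain $\int_{\{d\ge s\}}r^2\,dt\le460/s$. By the Cauchy--Schwarz inequality, $\int_{\{s\le d\le2s\}}r\,dt\le C$. Summing over $s=1,2,4,\dots$ gives the bound on $\int r\,dt$.

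(b) Let $h_1,\dots,h_{n-1}$ be the heights of the small arches. By \eqref{eq:gain}, and since $2\sqrt3>3.4$, there is an absolute $\epsilon>0$ such that the $j$th arch increases $\log\sqrt Q$ by at least $\min(3.4h_j,\epsilon)$. By \eqref{eq:logr} and Lemma \ref{lem:large},
\[
h_1\ge e^{-6},\qquad h_j\le e^{3(h_j+h_{j+1})}h_{j+1}.
\]
Fix $K\ge\max(e^6,3.4/\epsilon)$ so large that $e^{6s}\le1+6.1s$ for $0\le s\le e^6/K$. We claim that $1/h_j\le K+6.1j$. If this holds for $j$ and fails for $j+1$, then $h_{j+1}<h_j\le e^6h_{j+1}\le e^6/K$. Therefore
\[
\frac1{h_{j+1}}\le\frac{e^{6h_j}}{h_j}\le\frac1{h_j}+6.1,
\]
a contradiction. By time reversal, also $1/h_j\le K+6.1(n-j)$. The total increase of $\log\sqrt Q$ is thus at least
\[
\sum_{j=1}^{n-1}\frac{3.4}{K+6.1\min(j,n-j)}\ge\frac{6.8}{6.1}\log n-C\ge1.1\log n-C . \qedhere
\]
\end{proof}

\section{Results}\label{sec:results}

Let $\Lambda\subset\Sigma$ be the set of points whose solutions are perpetually bouncing. Then $\Lambda_0$ consists of the points of $\Lambda$ at which a large arch starts. By Lemma \ref{lem:infinite} and time reversal, the first return map $R$ of $P$ to $\Lambda_0$ is a bijection of $\Lambda_0$. It preserves $\mu$. For $\omega\in\Lambda_0$ we write $\omega_j=R^j\omega$. The integer $n_j=n_j(\omega)$ is the length of the run which follows the large arch starting at $\omega_j$, so that $\omega_{j+1}=P^{n_j}\omega_j$. By Proposition \ref{prop:run},
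\begin{equation}\label{eq:KA}
\omega_j\in K_A\qquad\text{for } A=60\max(n_{j-1},n_j).
\end{equation}

\subsection{Proof of Theorem \ref{thm:null}}

By Lemma \ref{lem:three} and time reversal, it remains to show that the data of oscillating solutions form a null set.

\subsubsection{Reduction to $\Lambda_0$}

The surface $\cB=\{z=0,\ b>0,\ r>1\}$ is transversal to the flow. Its flux is finite, because the flux density is $a^5b\le r^{-3}$. Discard the null set of solutions which meet the lines $z=b=0$. By \eqref{eq:bounce}, each large arch of any other solution meets $\cB$. This shows that $\mu(\Lambda_0)<\infty$, and that each remaining oscillating solution returns to $\cB$ infinitely often.

Let $\cB_\infty$ be the set of points of $\cB$ with infinitely many forward returns. The first return map is injective, preserves the flux, and maps $\cB_\infty$ into itself. So almost every point of $\cB_\infty$ also has infinitely many backward returns. Such a solution does not crunch in backward time, since $b<0$ near a crunch. Those which run away in backward time form a null set. Thus almost every oscillating solution is perpetually bouncing, and it suffices to prove that $\mu(\Lambda_0)=0$.

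We suppose that $\mu(\Lambda_0)>0$ and derive a contradiction. Let $v=(1,-1)$ in the coordinates $(Y,z)$. Note that $Q(v)>0$.

\subsubsection{The function $\log n_0$ is integrable}

Fix a compact segment $\gamma\subset\Sigma$ parallel to $v$, and an integer $\bar n$. Consider a word $(n_0,\dots,n_{N-1})$ with $n_{N-1}\le\bar n$. The points of $\gamma$ whose solutions begin with a large arch, followed by runs of these lengths, form an interval by Lemma \ref{lem:cyl}. At the end of the last run, the image of this interval has $a\le60\bar n$. By \eqref{eq:length} and Proposition \ref{prop:run}(b), the interval has length at most
\[
2(60\bar n)^{5/2}\prod_{j<N}c^{-1}n_j^{-1.1}.
\]
The sum of these bounds over all words with $\sum_{j<N}\log n_j\ge KN$ is at most
\[
2(60\bar n)^{5/2}\Big(c^{-1}e^{-K/20}\sum_{n\ge1}n^{-1.05}\Big)^N .
\]
Fix an absolute constant $K$ which makes this summable in $N$. On $\gamma$ our length is comparable to Euclidean length, so we may apply the Borel--Cantelli lemma and then Fubini's theorem. For almost every $\omega\in\Lambda_0$ and every $\bar n$, only finitely many $N$ satisfy both $n_{N-1}\le\bar n$ and $\sum_{j<N}\log n_j\ge KN$.

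By Poincar\'e recurrence, $n_{N-1}=n_0$ for infinitely many $N$, for almost every $\omega$. Hence the Birkhoff averages of $\log n_0$ have lower limit at most $K$ almost everywhere. The ergodic theorem, applied to truncations of $\log n_0$, gives $\int_{\Lambda_0}\log n_0\,d\mu\le K\mu(\Lambda_0)$. Therefore
\[
\tau(\omega)=1+\log n_{-1}+\log n_0
\]
is integrable, and $\tau(\omega_j)=o(|j|)$ for almost every $\omega$.

\subsubsection{Analytic bounds and Lyapunov exponents}

Let $T$ be the time of flight from $\omega$ to $R\omega$. By \eqref{eq:KA}, Lemma \ref{lem:large} and Proposition \ref{prop:run}, we have $\int_0^Tr\,dt\le C\tau$ and $T\le e^{C\tau}$. The vector field \eqref{eq:ode} is the sum of a skew-symmetric linear part and a quadratic part. So the distance $\Delta(t)$ from our solution to a nearby solution in $\mathbb C^3$ obeys $\dot\Delta\le C(r+\Delta)\Delta$. It follows that $\Delta(t)\le e^{C\tau}\Delta(0)$ on $[0,T]$, for as long as $\Delta\le1/(1+T)$.

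At time $T$ our solution lies in the fixed compact set $\{x=0,\ e^{-3}\le|y|\le1,\ |z|\le1\}$. On a fixed complex neighborhood of this set, the projection to $x=0$ along the flow is holomorphic. Hence the map obtained by following orbits near ours, which we still call $R$, is holomorphic on the complex ball of radius $e^{-C\tau}$ about $\omega$, and stays within distance $1$ of $R\omega$ there.

Write $D_j=DR(\omega_j)$. The Cauchy estimates provide numbers $M_j=e^{C\tau(\omega_j)}$ such that $\|D_j\|\le M_j$ and
\begin{equation}\label{eq:quad}
|R(\omega_j+\delta)-\omega_{j+1}-D_j\delta|\le M_j|\delta|^2
\qquad\text{for }\delta\in\mathbb C^2,\ |\delta|\le1/M_j .
\end{equation}
Also $\det D_j=(a^5Y)(\omega_j)/(a^5Y)(\omega_{j+1})$, and $|\log(a^5Y)|\le C\tau$ on $\Lambda_0$.

Thus $\log\|D_0^{\pm1}\|$ are integrable, and the theorem of Oseledets \cite{Os} applies to the invertible map $R$. It states that two Lyapunov exponents exist almost everywhere, and that their sum is the growth rate of the determinant, which here is zero. Where they are distinct there is a measurable invariant splitting $E^u\oplus E^s$, whose vectors have these growth rates as $j\to\pm\infty$. The angle between $E^u$ and $E^s$ at $\omega_j$ is then $e^{o(|j|)}$.

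Put $D_{k,j}=D_{k-1}\cdots D_j$, with $D_{j,j}$ the identity, and let $v_j=D_{j,0}v$. Almost every orbit visits some $K_A$ with positive frequency. So $Q(v_j)$ grows exponentially, by Lemma \ref{lem:large}. Since $Q(v_j)\le a(\omega_j)^5|v_j|^2=e^{o(j)}|v_j|^2$, the exponents are $\pm\chi$ with $\chi=\chi(\omega)>0$, and $v\notin E^s$.

Let $e_j$, for $j\in\mathbb Z$, be the images of a unit vector in $E^u(\omega)$. Define
\[
\Gamma(\omega)=\sup_{k\le0}\Big(M_k|e_k|+\sum_{j<k}\|D_{k,j+1}\|\,M_j\frac{|e_j|^2}{|e_k|}\Big).
\]
For $j<k\le0$ we have $\|D_{k,j+1}\|\le e^{\chi(k-j)+o(|j|)}$, uniformly in $k$. So the $j$th term of the sum is at most $e^{\chi j+o(|j|)}$, and $\Gamma$ is finite almost everywhere.

\subsubsection{Magnification at a density point}

The next step follows a familiar pattern from nonuniform hyperbolicity \cite{Pe}. Almost every $\omega\in\Lambda_0$ is a density point of $\Lambda_0$ on the line $\omega+\mathbb Rv$. By recurrence, almost every $\omega$ also admits a sequence $N\to\infty$ along which $\omega_N\to\omega$ and $\Gamma(\omega_N)$ is bounded. Fix such an $\omega$, for which the conclusions above hold, and for which $(n_{j-1},n_j)=(n_{-1},n_0)$ for infinitely many $j>0$.

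The ratio $|v_j|/|e_j|$ has a positive limit as $j\to\infty$. Hence there is a constant $\Gamma_0\ge1$ such that, for $N$ in our sequence and $0\le k\le N$,
\begin{equation}\label{eq:Gamma}
M_k|v_k|+\sum_{0\le j<k}\|D_{k,j+1}\|\,M_j\frac{|v_j|^2}{|v_k|}\le\Gamma_0|v_N| .
\end{equation}
For complex $s$ with $|s|<1/(4\Gamma_0)$, let $\delta_0=sv/|v_N|$ and $\delta_{k+1}=R(\omega_k+\delta_k)-\omega_{k+1}$. We claim that $|\delta_k|\le2|s||v_k|/|v_N|$ for $k\le N$. If this holds for all $j<k$, then $M_j|\delta_j|\le1$ for these $j$. So \eqref{eq:quad} and \eqref{eq:Gamma} give
\[
\Big|\delta_k-\frac{s\,v_k}{|v_N|}\Big|
\le\sum_{0\le j<k}\|D_{k,j+1}\|M_j|\delta_j|^2
\le4\Gamma_0|s|^2\frac{|v_k|}{|v_N|}\le|s|\frac{|v_k|}{|v_N|},
\]
which proves the claim.

The maps $G_N(s)=\omega_N+\delta_N$ are therefore holomorphic and uniformly bounded on a fixed disc. By Montel's theorem a subsequence converges locally uniformly to a map $G$. We have $G(0)=\omega$, and $G'(0)$ is a unit vector with $Q\ge0$.

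Suppose that $G(s_0)$ is a point of $\Sigma$ which crunches, for some real $s_0$. Crunching is an open condition. So there is a fixed interval of real $s$ on which $G_N(s)$ crunches for all large $N$ in the subsequence. For these $s$ the points $\omega+sv/|v_N|$ crunch too. Since $|v_N|\to\infty$, this is impossible at a density point of $\Lambda_0$. We conclude that $G(s)\in\cF$ for all small real $s$.

\subsubsection{The contradiction}

Let $\gamma$ be the restriction of $P\circ G$ to a small open interval about $0$. It has the following property.
\begin{quote}
$(*)$\quad It is an open unstable curve with $Q>0$, it lies in $\cF$, and each of its points is preceded by a turning point.
\end{quote}
We show that on any curve with property $(*)$ all points start admissible arches of one type, and that the image of the curve again has property $(*)$.

Suppose some point of the curve has $h=\infty$. Choose a second point of the curve with larger $Y$ and smaller $z$. By Lemma \ref{lem:compare}, each point of $\Sigma$ in the rectangle between the two has $h=\infty$, and ascends no faster than the second point, whose solution is global. So an open set of data runs away, contrary to Lemma \ref{lem:three}. Thus $P$ is defined on the whole curve. By Lemma \ref{lem:speed}(a), $Y\le Y_*$ on the curve and on its image. So all the arches are admissible. They have the same type, by Proposition \ref{prop:gap} and the continuity of $h$. Theorem \ref{thm:cone} now gives $(*)$ for the image.

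By induction, all points of $\gamma$ have the same future sequence of types as $P\omega$. The lengths $L(P^k\gamma)$ are positive and nondecreasing. By our choice of $\omega$ and Proposition \ref{prop:run}(a), infinitely many of the curves $P^k\gamma$ lie in one set $K_A$. These curves have bounded length by \eqref{eq:length}. On the other hand, each visit to $K_A$ multiplies the length by at least $1+c_A$. This contradiction shows that $\mu(\Lambda_0)=0$, and proves Theorem \ref{thm:null}. \qed

\subsection{Proof of Theorem \ref{thm:coding}}

The statements about arches in part (a) were proved in Section \ref{sec:apriori}. At each zero $1/r>2$, and $|\ddt(1/r)|\le3$ everywhere. So $a\ge1/r\ge1$ for a time $1/3$ on either side of each zero. Hence $\int a\,(1+a^2)^{-1/2}\,dt$ diverges in both directions of time, which gives timelike and null geodesic completeness.

A periodic solution is perpetually bouncing. By Theorem \ref{thm:cone}, the derivative of its Poincar\'e map is a matrix $(m_{ij})$ with determinant $1$ and with all entries of one strict sign. Then $m_{11}m_{22}>1$, so the trace exceeds $2$ in absolute value. This proves (d).

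\subsubsection{Uniqueness}

Suppose two distinct points of $\Lambda$ have the same bi-infinite sequence of types. The reflection $z\mapsto-z$ preserves $\Lambda$ and reverses these sequences. We may therefore assume that the segment joining the two points, which lies in the convex set $\Sigma$, is an unstable curve. By Lemma \ref{lem:cyl} and Theorem \ref{thm:cone}, their images under $P$ are joined by a segment with $Q>0$. By Lemma \ref{lem:cyl} again, every unstable curve joining these images consists of data of oscillating solutions. Such curves fill a neighborhood of the midpoint of the segment. This contradicts Theorem \ref{thm:null}.

\subsubsection{Existence}

Call an unstable curve $\gamma\colon(0,1]\to\Sigma$ \emph{spanning} if
\begin{itemize}
\item $\gamma(s)\to(Y_0,Y_0)$ as $s\to0$, for some $0<Y_0<Y_*$,
\item $Y>Y_*$ at $s=1$, and $h=\infty$ at every point of $\gamma$ where $Y>Y_*$.
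\end{itemize}
The segment from $(0.1,0.1)$ to $(0.5,-0.1)$ is spanning. Indeed, if a point $(Y,0)$ had a turning point in its future, it would have one in its past by symmetry. For $Y>Y_*$ this is excluded by Lemma \ref{lem:speed}(a). Lemma \ref{lem:compare} then gives $h=\infty$ whenever $Y>Y_*$ and $z\le0$.

\begin{lemma}\label{lem:span}
A spanning curve contains an arc on which $h<1$, and an arc on which $1<h<\infty$, each of which is mapped by $P$ onto a spanning curve.
\end{lemma}

\begin{proof}
The limit point $(Y_0,Y_0)$ lies on a flat solution with $z=r$, along which $r$ decreases. By Lemma \ref{lem:basic} this solution completes an arch. The arch has height less than $1$, and ends at a point $(Y_0',Y_0')$ with $0<Y_0'<Y_0$. By continuous dependence, $\gamma(s)$ starts a small arch when $s$ is near $0$, and $P\gamma(s)\to(Y_0',Y_0')$.

The function $h\circ\gamma$ is continuous and nondecreasing. It is finite on an interval $(0,s_\infty)$, on which $Y\le Y_*$, and it tends to infinity at $s_\infty$. No arch of height $1$ is admissible. So by Lemma \ref{lem:cyl} the small arches correspond to an interval $(0,s_1]$, and $Y\circ P=Y_*$ at $s_1$. By Theorem \ref{thm:cone}, the image of a slightly longer interval is an unstable curve which reaches $Y>Y_*$. It is spanning by Lemma \ref{lem:speed}(a).

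Now let $s\uparrow s_\infty$. The value of $aY$ at $\gamma(s)$ stays bounded while $h\to\infty$. By the time reversal of Lemma \ref{lem:inflate}, we must have $z>0$ at the top. By that lemma, the descending states at $x=2$ then accumulate only on the compact set of flat states
\[
x=2,\qquad -\sqrt{2/3}\le y\le0,\qquad z=r .
\]
Each of these flat solutions descends to a zero. On the way $z\ge Y=-y$, so $\ddt Y^2\le2xY-6Y^3$. Thus $(Y^2-\frac x3-\frac1{18})e^{-6x}$ is nonincreasing. It is negative at $x=2$, and so $0<Y^2<1/18<Y_*^2$ at the zero.

Hence $\gamma(s)$ starts a large arch when $s$ is near $s_\infty$. The monotone curve $P\gamma(s)$ converges to a point $(Y_0'',Y_0'')$ with $0<Y_0''<Y_*$. As before, the large arches correspond to an interval $[s_2,s_\infty)$, and $Y\circ P=Y_*$ at $s_2$. The image of a slightly longer interval, traversed backwards, is spanning.
\end{proof}

Given a finite sequence of $N$ types, apply Lemma \ref{lem:span} $N$ times, choosing the arc of the prescribed type at each step. Pick a point with $Y<Y_*$ on the last curve. Its successive preimages lie on spanning curves and have $h<\infty$, so they have $Y\le Y_*$. Hence every finite sequence of types is realized by consecutive admissible arches.

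Now fix $(n_j)_{j\in\mathbb Z}$. For each $k$ choose a solution which realizes the runs $n_{-k},\dots,n_k$, and let $\omega^{(k)}$ be the initial point of its marked arch. For each $i\in\mathbb Z$, Proposition \ref{prop:run}(a) shows that the points $P^i\omega^{(k)}$ lie in one compact set $K_{A_i}$ for all large $k$. On that set $P$ is continuous and the type is locally constant. So a diagonal subsequence converges to a point of $\Lambda_0$ with the prescribed code. This proves (b).

\subsubsection{The topology and dimension of $\Lambda_0$}

Each $n_j$ is locally constant on $\Lambda_0$, so the coding is continuous. The compactness argument just given, together with uniqueness, shows that its inverse is continuous. We have already shown that $\Lambda_0$ has zero area.

The points whose codes lie in $\{1,2\}^{\mathbb Z}$ form a compact invariant set. On it $R$ and $R^{-1}$ are Lipschitz, and the subsets $\{n_0=1\}$ and $\{n_0=2\}$ are a positive distance apart. So the coding is a H\"older map from this set onto $\{1,2\}^{\mathbb Z}$, with its usual metric. That space has positive Hausdorff dimension, and hence so does $\Lambda_0$. This proves (c). \qed

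\begin{remark}[The coding of Cornish and Shellard]
Write $A$ for each large arch and $B$ for each zero of $\phi$. The large arches are exactly those on which $a$ falls below $1$. By Theorem \ref{thm:coding}, the words which occur are exactly those with no two consecutive letters $A$ and with infinitely many letters $A$ in both directions. Each word determines its solution up to time translation and the sign of $\phi$. This is the assumption under which \cite{CS,KKST} found that the number of periodic universes grows like the powers of the golden mean.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

Although a massive scalar field violates the strong energy condition, it saves only a closed null set of closed Friedmann universes from the big bang or the big crunch. The universes which bounce forever are determined by the numbers of oscillations between their bounces, and these numbers are arbitrary. No periodic universe is stable.

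Two questions remain. First, our argument does not show that the Hausdorff dimension of $\Lambda_0$ is less than $2$. Distortion estimates which are uniform over all large arches, combined with Proposition \ref{prop:run}, should give this. Second, the speed limit and the two cone estimates use the exact form of the quadratic potential. In view of the islands observed in \cite{TT}, it would be interesting to determine the potentials for which Theorem \ref{thm:null} holds.

\appendix

\section{Two elementary inequalities}

\begin{lemma}\label{lem:A1}
Let $\lambda=3x/(2+x^3)$. If $0\le x\le1$ and $Y^2\le q(x)$, then $S_\lambda\le0$.
\end{lemma}

\begin{proof}
A direct computation gives
\[
\lambda'+2\lambda^2-2=\frac{2(1-x)(x^5+x^4+x^3+8x^2-x-1)}{(2+x^3)^2}
\le\frac{18x^3(1-x)}{(2+x^3)^2}.
\]
The inequality holds because
\[
9x^3-(x^5+x^4+x^3+8x^2-x-1)=(1-x)\big[(1+x)^2(1+x^2)-8x^2\big]\ge0 .
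\]
Also $6q(x)\le(15+6x^3)/8\le2+x^3$. Hence
\[
Y^2(\lambda'+2\lambda^2-2)\le\frac{3x^3(1-x)}{2+x^3}\le\frac{x^2(1-x^3)}{2+x^3}=x(\lambda-x). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:A2}
If $0\le X\le1$ and $0<\eta^3\le(3+2X+2X^2)/16$, then
\[
\frac{X(\frac7{12}-X)}{\eta}+(3-8X)\eta^2\le\frac{2X(1-X)}{9\eta^3}+\frac43(1-2X).
\]
\end{lemma}

\begin{proof}
We have $27\eta^6\le27(3+4X)^2/256\le(1+X)^3$, so $\eta^2\le(1+X)/3$.

For $X\le1/2$ we compare the two sides term by term. The inequality between the first terms follows from $(7-12X)(1+X)\le8(1-X)$, that is, from $12X^2-3X+1\ge0$. The inequality between the second terms is trivial when $X\ge3/8$. Otherwise it follows from $(3-8X)(1+X)\le4(1-2X)$, that is, from $8X^2-3X+1\ge0$.

For $X\ge1/2$ we use $\eta^2\le2/3$, which gives $2X(1-X)/(9\eta^3)\ge X(1-X)/(3\eta)$. It then suffices to show that
\[
(8X-3)\Big(\eta^2+\frac{X}{12\eta}\Big)\ge\frac43(2X-1).
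\]
By the inequality of arithmetic and geometric means, $\eta^2+X/(12\eta)\ge3(X^2/576)^{1/3}\ge X/3$. What remains is $8X^2-11X+4\ge0$. All three quadratics have negative discriminant.
\end{proof}

\section{The variational equations}\label{app:var}

The linearization of \eqref{eq:ode} is
\[
\dot\xi_1=\xi_2,\qquad \dot\xi_2=-\xi_1-3z\xi_2-3y\xi_3,\qquad
\dot\xi_3=2x\xi_1-4y\xi_2-2z\xi_3 .
\]
The vector $(y,\dot y,\dot z)$ solves the same system. Hence $\alpha=y\xi_2-\dot y\xi_1$ and $\beta=\dot z\xi_1-y\xi_3$ satisfy
\[
\dot\alpha=-3z\alpha+3y\beta,\qquad
\dot\beta=-2z\beta+4y\alpha+\dot z\xi_2-\dot y\xi_3 .
\]
Since $\Psi=a^3\alpha$ and $f=a^2\beta$, we obtain
\[
\dot\Psi=3ayf,\qquad
y\dot f-\dot yf=a^2(4y^2+\dot z)\alpha=\frac{y^2+\kappa}{a}\,\Psi .
\]
These are the equations \eqref{eq:var}. At a turning point $\dot y=-x$ and $\dot z=\kappa$. So $\Psi=a^3x\xi_1$ and $f=\xi_1$ there, which is \eqref{eq:top}.

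\end{document}
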